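# Necessary and sufficient conditions for integrability in a class of $XY$ central spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central spin-1/2 with couplings $X_j,Y_j$ to arbitrary bath spins is known to be integrable when $Y_j^2-X_j^2$ is independent of $j$. We determine exactly when the model is integrable for a central spin 1/2 or 1 with any on-site Hamiltonian, and for a class of central systems with any number of levels. Conserved charges are taken to be polynomials in the spin operators, valid for all values of the bath spins. The known coupling condition turns out to be necessary. For a central spin-1, zero-field splitting preserves integrability unless it connects the states $S^z=\pm1$, in which case no non-trivial charge survives. In every integrable case we give explicit charges, and the complete spectrum when the bath particles are spin-1/2.

## 1. Introduction

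Central spin models describe a controllable quantum system surrounded by a bath of spins, as occurs in solid-state sensors and quantum memories. The central system often has more than two levels. The nitrogen vacancy centre in diamond, for example, has a spin-1 ground state with a large axial zero-field splitting, and strain produces a further term that mixes the states $S^z=\pm1$ [1]. It is therefore useful to know which on-site terms and which couplings are compatible with an exact solution.

Exact results for these models go back to Gaudin [2]. For a central spin-1/2 with $XX$ interactions, integrability was found in a perpendicular field [3] and then in a tilted field [4]. Van Tonder and Links [5] extended this to $XY$ interactions with $Y_j^2-X_j^2$ constant, and later studied the eigenstates [6]. For a central spin-1 with $XX$ interactions, charges were constructed by Tang *et al* [7] in a perpendicular field and by De Nadai *et al* [8] in a tilted field. It is remarked in [6], without details, that the latter charges can be modified to cover $XY$ interactions. These works give sufficient conditions, with an on-site term that is a magnetic field.

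Here we obtain conditions that are necessary as well as sufficient, with no restriction on the on-site Hamiltonian. The integrable models that result include the spin-1 model with three quadrupolar terms, and models with arbitrarily many central levels. The converse shows that the couplings of [5] are the only integrable ones. To our knowledge, both these models and the converse are new.

In Sect. 2 we define the models, state the classification and reduce the problem to one for the bath. The charges are constructed in Sect. 3, and necessity is proved in Sect. 4. A Bethe Ansatz solution for spin-1/2 bath particles is derived in Sect. 5. We close with a discussion in Sect. 6.

## 2. The Hamiltonian and its supercharges

Let $\mathbf S_j=(S_j^x,S_j^y,S_j^z)$, $j=0,\dots,L$, be independent spins with $[S_j^x,S_j^y]=iS_j^z$ and cyclic permutations. We take $L\geq2$ and

$$H=h+S_0^xG^x+S_0^yG^y,\qquad G^x=\sum_{j=1}^LX_jS_j^x,\qquad G^y=\sum_{j=1}^LY_jS_j^y, \tag{1}$$

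where $h$ is any Hermitian operator on the central spin $\mathbf S_0$. The couplings are real and non-zero, and rotations of the bath spins make them positive. The pairs $(X_j,Y_j)$ are taken to be distinct, since spins with equal pairs enter only through their sum.

For a central spin-1 the general on-site term is, up to a constant,

$$h=\mathbf B\cdot\mathbf S_0+D(S_0^z)^2+D^x[S_0^x,S_0^z]_++D^y[S_0^y,S_0^z]_++\tfrac12\left(\eta(S_0^+)^2+\bar\eta(S_0^-)^2\right), \tag{2}$$

where $[\,,]_+$ is the anticommutator.

For central spin 1/2 or 1, every transition induced by the bath starts or ends at one particular level. We allow any number $N$ of further levels. With $G^\pm=G^x\pm iG^y$, consider

$$H=\begin{pmatrix}\omega_0&A^\dagger\\ A&M\end{pmatrix},\qquad A=\mathbf g_+G^-+\mathbf g_-G^++\mathbf c. \tag{3}$$

Here $\omega_0$ is real, $M$ is a Hermitian $N\times N$ matrix, and $\mathbf g_\pm,\mathbf c\in\mathbb C^N$. The vectors $\mathbf g_\pm$ are orthogonal and not both zero. Spin-1/2 is the case $N=1$, $\mathbf g_+=1/2$, $\mathbf g_-=0$. Spin-1 is the case $N=2$, $\mathbf g_\pm=|{\pm1}\rangle/\sqrt2$, with $S_0^z=0$ as the distinguished level.

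The two off-diagonal blocks of (3) define conjugate supercharges $\mathcal A^\pm$ with $(\mathcal A^\pm)^2=0$. If $M=\omega I$ then

$$\left(H-\tfrac12(\omega_0+\omega)\right)^2=\tfrac14(\omega_0-\omega)^2+[\mathcal A^+,\mathcal A^-]_+,$$

which for $N=1$ is the supersymmetry of [5]. This identity fails for general $M$, and equation (6) below will take its place.

Let $\mathfrak U$ be the enveloping algebra of the bath spins. An identity holds in $\mathfrak U$ precisely when it holds for all values of these spins. We use the following terms.

- A *charge* is a matrix with entries in $\mathfrak U$ that commutes with $H$. The charges of [5–8] are of this kind.
- Mutually commuting charges $H,C_2,\dots,C_m$ are *independent* if no non-zero polynomial in them and the Casimirs $\mathbf S_1^2,\dots,\mathbf S_L^2$ vanishes.
- The model is *integrable* if it has such an independent set with $m=L$.
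- A charge $C$ is *trivial* if, for some polynomial $p\neq0$, the product $p(H)C$ is a polynomial in $H$ and the Casimirs.

**Theorem.** *The Hamiltonian (3) is integrable if and only if both of the following hold:*

$$Y_j^2-X_j^2=2\beta\quad\text{for some }\beta\text{ and all }j, \tag{4}$$

$$\mathbf g_+^\dagger M^k\mathbf g_-=0\quad\text{for all }k\geq1. \tag{5}$$

*If (5) fails, every charge is trivial. If (4) fails, choose a value of $Y_j^2-X_j^2$ of largest modulus, and let $\ell<L$ be the number of bath spins with that value. Then any independent commuting set has $m\leq\ell$, and for $\ell=1$ every charge is trivial.*

Condition (5) is automatic for a central spin-1/2. For a central spin-1 it reads $\eta=0$.

Both directions of the proof begin by eliminating all levels but one, as was done for the $XX$ eigenstates in [7]. Let $z$ be an indeterminate, or a real number outside the spectrum of $M$, and set

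$$U=\begin{pmatrix}1&0\\(z-M)^{-1}A&I\end{pmatrix},\qquad \mathcal F(z)=z-\omega_0-A^\dagger(z-M)^{-1}A .$$

Treating $z$ as real when taking adjoints, we have

$$U^\dagger(z-H)U=\mathrm{diag}(\mathcal F,\,z-M). \tag{6}$$

The first column $\Phi$ of $U$ satisfies $(z-H)\Phi=(\mathcal F,0)^T$.

Write $\equiv$ for entrywise equality modulo elements $y\mathcal F$, where $y\in\mathfrak U$ may depend rationally on $z$. For a charge $C$, let $\hat C$ be the first entry of $C\Phi$. We have $(z-H)C\Phi\equiv0$. Its lower rows and then its top row give

$$C\Phi\equiv\Phi\hat C,\qquad \mathcal F\hat C\equiv0. \tag{7}$$

It follows that $\widehat{CC'}\equiv\hat C\hat C'$. Also $\hat H\equiv z$.

For a matrix polynomial $W(z)=\sum_rW_rz^r$, put $W[H]=\sum_rW_rH^r$. The difference $W(z)-W[H]$ has the form $Z(z)(z-H)$ with $Z$ polynomial, and every expression of that form evaluates to zero.

Suppose that $\hat C\equiv0$ for indeterminate $z$. By (7), $CU$ is a left multiple of the right-hand side of (6), so $C$ is a left multiple of $z-H$. Clearing denominators and evaluating at $H$ gives

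$$\hat C\equiv0\quad\Longrightarrow\quad p(H)C=0\ \text{ for some polynomial }p\neq0. \tag{8}$$

We will also need leading terms. Give the components of $\mathbf S_1$ weight 2, and those of $\mathbf S_2,\dots,\mathbf S_L$ weight 1. By the Poincaré–Birkhoff–Witt theorem, each non-zero element of $\mathfrak U$ has a well-defined part of highest weight. This *leading term* is a polynomial in commuting vectors $\mathbf S_j\in\mathbb C^3$, and leading terms multiply under products. We denote by $\Sigma$ the subspace on which $\mathbf S_1=(0,0,\kappa)$, with $\kappa$ and the other vectors arbitrary.

## 3. Integrability

Assume (4) and (5). Write $X_j^2=\epsilon_j-\beta$ and $Y_j^2=\epsilon_j+\beta$, where the $\epsilon_j$ are distinct. For $\mathbf p=(\tau,\alpha,\gamma,\lambda)$ define

$$Q_j(\mathbf p)=\tau R_j+\alpha S_j^z+\frac{2\gamma}{Y_j}S_j^x+\frac{2\lambda}{X_j}S_j^y, \tag{9}$$

where

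$$R_j=\frac{X_j}{Y_j}(S_j^x)^2+\frac{Y_j}{X_j}(S_j^y)^2+2\sum_{k\neq j}\frac{Y_jX_kS_j^xS_k^x+X_jY_kS_j^yS_k^y+X_kY_kS_j^zS_k^z}{\epsilon_j-\epsilon_k}.$$

These generalised Gaudin operators satisfy $[Q_j(\mathbf p),Q_k(\mathbf p)]=0$ for every $\mathbf p$ and arbitrary spins [5, 6, 9].

By (5), the $M$-invariant subspaces generated by $\mathbf g_+$ and $\mathbf g_-$ are orthogonal. We may therefore choose an orthonormal basis in which $M=\mathrm{diag}(\omega_1,\dots,\omega_N)$ and

$$A_n=(g_nG^x+\gamma_n)-i\nu_n(g_nG^y+\lambda_n),$$

with $\nu_n=\pm1$ and $g_n,\gamma_n,\lambda_n$ real. Set

$$\mathbf p_n=g_n(g_n,\nu_ng_n,\gamma_n,\lambda_n),\qquad \mathbf p_n'=g_n(g_n,-\nu_ng_n,\gamma_n,\lambda_n).$$

Since $\sum_jX_jY_jR_j=(G^x)^2+(G^y)^2$ and $[G^x,G^y]=i\sum_jX_jY_jS_j^z$, we have

$$A_n^\dagger A_n=\gamma_n^2+\lambda_n^2+\sum_jX_jY_jQ_j(\mathbf p_n). \tag{10}$$

The spin commutation relations, with $X_j^2-X_k^2=Y_j^2-Y_k^2=\epsilon_j-\epsilon_k$, give

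$$[Q_j(\tau,0,\gamma,\lambda),G^x]=-i[S_j^z,\tau G^y+\lambda]_+,\qquad [Q_j(\tau,0,\gamma,\lambda),G^y]=i[S_j^z,\tau G^x+\gamma]_+ .$$

Each component of the supercharge thus obeys the intertwining relation known from the spin-1/2 model [3, 6],

$$A_nQ_j(\mathbf p_n)=Q_j(\mathbf p_n')A_n. \tag{11}$$

Different levels call for different parameters $\mathbf p_n$, and the corresponding families (9) do not commute with one another in general. We reconcile them by interpolation. Define

$$d(z)=\prod_{n=1}^N(z-\omega_n),\qquad d_n(z)=\frac{d(z)}{z-\omega_n},\qquad \mathbf p(z)=\sum_{n=1}^Nd_n(z)\,\mathbf p_n .$$

Then $\mathbf p(\omega_n)=d_n(\omega_n)\mathbf p_n$, even if some levels coincide. From (10),

$$d(z)\mathcal F(z)=\chi(z)-\sum_jX_jY_jQ_j(\mathbf p(z)), \tag{12}$$

where $\chi(z)=(z-\omega_0)d(z)-\sum_nd_n(z)(\gamma_n^2+\lambda_n^2)$.

It remains to replace $z$ by $H$, in the spirit of coupling-constant metamorphosis [10]. Let $\Delta_j$ be the diagonal matrix with first entry $Q_j(\mathbf p(z))$ and remaining entries $d_n(\omega_n)Q_j(\mathbf p_n')$. Put

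$$W_j(z)=U\Delta_jU^{-1}.$$

This has the same diagonal as $\Delta_j$. By (11), its only other non-zero entries are

$$(W_j)_{n0}=A_n\frac{Q_j(\mathbf p(z))-Q_j(\mathbf p(\omega_n))}{z-\omega_n}.$$

Hence $W_j$ is a polynomial in $z$, and we may define

$$C_j=W_j[H],\qquad j=1,\dots,L. \tag{13}$$

These operators have degree at most $N+1$ in the bath spins, whatever the value of $L$.

The $\Delta_j$ are self-adjoint and commute with one another. By (12) they also commute with the right-hand side of (6). Therefore

$$W_jW_k=W_kW_j,\qquad (z-H)W_j=W_j^\dagger(z-H). \tag{14}$$

Evaluating the second relation at $H$ gives $C_jH-HC_j=0$. Consequently

$$(W_jW_k)[H]=\sum_rW_{j,r}\,C_kH^r=C_jC_k,$$

and the first relation gives $[C_j,C_k]=0$. Finally, expand $W_j(z-H)^{-1}=(z-H)^{-1}W_j^\dagger$ at large $z$. The coefficient of $z^{-1}$ gives $C_j=C_j^\dagger$.

To prove independence, note that $C_j\Phi\equiv W_j\Phi$, so $\hat C_j\equiv Q_j(\mathbf p(z))$. Suppose there were a polynomial relation among $H,C_2,\dots,C_L$ and the Casimirs. For a generic number $z$, some non-zero polynomial in $Q_2,\dots,Q_L$ and the Casimirs would then be a left multiple of $\mathcal F$.

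The first component $\tau(z)$ of $\mathbf p(z)$ is generically non-zero. The leading term of $\mathcal F$ is then proportional to $(X_1S_1^x)^2+(Y_1S_1^y)^2$, which vanishes on $\Sigma$. However, the leading terms of $Q_2,\dots,Q_L$ and of the Casimirs restrict on $\Sigma$ to

$$\frac{2\tau X_1Y_1}{\epsilon_k-\epsilon_1}\,\kappa S_k^z,\qquad \kappa^2,\qquad \mathbf S_k^2\qquad(k=2,\dots,L).$$

These functions are algebraically independent, so the leading term of our polynomial cannot vanish on $\Sigma$. This contradiction establishes that (4) and (5) are sufficient.

For a central spin-1 with $\eta=0$ we have $\omega_0=0$, $\omega_\pm=D\pm B^z$ and

$$\sqrt2\,A_\pm=(G^x+B^x\pm D^x)\mp i(G^y+B^y\pm D^y).$$

Put $T_j=Q_j(1,0,B^x,B^y)$ and $V_j=Q_j(0,0,D^x,D^y)$. In the basis $S_0^z=1,0,-1$ the charges (13) are

$$C_j=\begin{pmatrix}B^z(T_j-S_j^z+V_j)&A_+T_j&0\\ T_jA_+^\dagger&B^z(S_j^z+V_j)-DT_j&T_jA_-^\dagger\\ 0&A_-T_j&-B^z(T_j+S_j^z-V_j)\end{pmatrix}. \tag{15}$$

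The charges of [7, 8] are recovered when $\beta=D=D^x=D^y=0$.

## 4. Non-integrability

Now assume that (4) or (5) fails, and let $H,C_2,\dots,C_m$ be commuting charges. We will show that their reductions have leading terms invariant under a large group of rotations. This is an algebraic analogue of Ziglin's use of monodromy to exclude classical integrals [11].

### 4.1. Choice of the energy

For real $z=E$, the quadratic part of $-\mathcal F$ is $aG^+G^-+b(G^+)^2+\bar b(G^-)^2$, where

$$a=\sum_\pm\mathbf g_\pm^\dagger(E-M)^{-1}\mathbf g_\pm,\qquad b=\mathbf g_+^\dagger(E-M)^{-1}\mathbf g_- .$$

The rational function $b/a$ tends to zero as $E\to\infty$, and vanishes identically exactly when (5) holds. For large $E$ the quadratic form is therefore definite. It is then proportional to $(G^x+\zeta G^y)(G^x+\bar\zeta G^y)$ for a unique $\zeta$ with $\mathrm{Im}\,\zeta>0$. Put

$$e_j=X_j^2+\zeta^2Y_j^2 .$$

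If (5) holds, then $\zeta=i$ and $e_j=X_j^2-Y_j^2$. If (5) fails, then $\zeta^2$, which determines $b/a$, takes each value for only finitely many $E$. Since the pairs $(X_j,Y_j)$ are distinct, the $e_j$ are then distinct for all large $E$.

In both cases the $e_j$ are not all equal. Label the spins so that $|e_1|$ is maximal, which implies $e_1\neq0$, and let $\ell$ count the $j$ with $e_j=e_1$. This is the number in the theorem when (5) holds, and it equals 1 when (5) fails. We call a spin $k\geq2$ *resonant* if $e_k=e_1$.

Fix a large $E$ that is transcendental over the countable field $\mathbb K$ generated by $i$ and the coefficients of $H,C_2,\dots,C_m$. Consider a linear relation modulo $\mathcal F(E)$ among monomials in $\hat C_2,\dots,\hat C_m$ and the Casimirs. It solves a finite linear system over $\mathbb K(E)$, so it can be chosen over that field, with any specified non-zero coefficient kept non-zero. We may then replace $E$ by an indeterminate, clear denominators and apply (8). This has two consequences.

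(a) If the charges are independent, these monomials are linearly independent modulo $\mathcal F(E)$.

(b) If $\hat C_2$ is congruent modulo $\mathcal F(E)$ to a polynomial in the Casimirs, then $C_2$ is trivial.

### 4.2. Leading terms

Define

$$\mathbf u_j=\frac{(X_j,\zeta Y_j,0)}{\sqrt{e_1}},\qquad u_j=\mathbf u_j\cdot\mathbf S_j,\qquad u=\sum_ju_j,$$

and define $\bar u_j,\bar u$ in the same way from the complex conjugate vectors. Dot products are bilinear, so $\mathbf u_1\cdot\mathbf u_1=1$. Up to a constant factor, $\mathcal F=u\bar u+{}$(terms of degree at most one), and its leading term is $u_1\bar u_1$.

Take a polynomial in $\hat C_2,\dots,\hat C_m$ and the Casimirs that is non-zero modulo $\mathcal F$. Let $c$ be a congruent element of least weight $n$. Its leading term $q$ is not divisible by $u_1\bar u_1$, since otherwise the weight could be lowered.

Let $\{\,,\}$ be the Poisson bracket with $\{S_j^x,S_j^y\}=S_j^z$ and cyclic permutations. Commutation with an element linear in the spins does not raise the weight. The part of $[\mathcal F,c]$ of weight $n+2$ is therefore

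$$i\left(u_1\{\bar u,q\}+\bar u_1\{u,q\}\right).$$

By (7) we have $[\mathcal F,c]\equiv0$, so this polynomial is divisible by $u_1\bar u_1$. As $u_1$ and $\bar u_1$ are not proportional,

$$\{u,q\}=0\ \text{ on }u_1=0,\qquad \{\bar u,q\}=0\ \text{ on }\bar u_1=0. \tag{16}$$

The flow generated by $u$ is $\dot{\mathbf S}_j=\mathbf u_j\times\mathbf S_j$. In complex time $t$ it takes $\mathbf S_1=\kappa\mathbf e_z$ to

$$\kappa(\cos t\;\mathbf e_z+\sin t\;\mathbf u_1\times\mathbf e_z).$$

It thus sweeps $\Sigma$ over a dense subset of the hyperplane $u_1=0$, and the same holds for $\bar u$. Hence *a solution of (16) is determined modulo $u_1\bar u_1$ by its restriction to $\Sigma$.*

At $t=\pm\pi$ these flows return $\Sigma$ to itself, with $\kappa\mapsto-\kappa$. So $q|_\Sigma$ is invariant under the group $\Gamma$ generated by the flow of $u$ for time $\pi$ and the flow of $\bar u$ for time $-\pi$.

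Lastly, take two such elements $c,c'$ of weights $n,n'$. They satisfy $[c,c']\equiv0$. The part of this commutator of weight $n+n'-1$ is $i$ times the Poisson bracket of $q$ and $q'$ in the variables $\mathbf S_2,\dots,\mathbf S_L$ alone. It is divisible by $u_1\bar u_1$, so

$$\{q|_\Sigma,\,q'|_\Sigma\}=0, \tag{17}$$

with $\kappa$ treated as a constant.

### 4.3. The rotation group

Identify $SO(3,\mathbb C)$ with $SL(2,\mathbb C)/\{\pm1\}$. The two generators of $\Gamma$ act on spin $k\geq2$ through $\mathsf R_k$ and $\mathsf R_k^\dagger$, where

$$\mathsf R_k=\exp\left(-\tfrac{i\pi}2\,\mathbf u_k\cdot\boldsymbol\sigma\right)=\cos\tfrac{\pi\mu_k}2-is_k\,\mathbf u_k\cdot\boldsymbol\sigma .$$

Here $\boldsymbol\sigma$ denotes the Pauli matrices, $\mu_k^2=e_k/e_1$ and $s_k=\mu_k^{-1}\sin(\pi\mu_k/2)$, with $s_k=\pi/2$ if $\mu_k=0$. Since $|\mu_k|\leq1$ we have $s_k\neq0$, and $\mathrm{tr}\,\mathsf R_k=0$ exactly for the resonant spins.

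We use two standard facts.

1. A proper algebraic subgroup of $SL(2,\mathbb C)$ is finite, or has a common eigenvector, or is conjugate to a group of diagonal and antidiagonal matrices [12].
2. An algebraic subgroup of a product of copies of $SO(3,\mathbb C)$ that projects onto every factor is the whole product, unless two of the projections are conjugate [13].

Let $k$ be non-resonant. The commutator

$$[\mathsf R_k,\mathsf R_k^\dagger]=2i|s_k|^2(\mathbf u_k\times\bar{\mathbf u}_k)\cdot\boldsymbol\sigma$$

is a non-zero multiple of $\sigma^z$. It is invertible, so the two matrices have no common eigenvector. The matrix $\mathsf R_k\mathsf R_k^\dagger$ is positive and differs from the identity, so it has infinite order. Neither generator is traceless, so neither is antidiagonal in any basis, and they cannot both be diagonal. By the first fact they generate a Zariski dense subgroup.

Suppose that two non-resonant spins $k,l$ gave conjugate projections. Equality of the squared traces of $\mathsf R_k$ and $\mathsf R_l$ gives $\mu_k\pm\mu_l\in2\mathbb Z$ for one choice of sign. Both numbers lie in the closed unit disc and differ from $\pm1$, so $e_k=e_l$. Next, the positive quantity

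$$\tfrac12\mathrm{tr}\,\mathsf R_k\mathsf R_k^\dagger=\left|\cos\tfrac{\pi\mu_k}2\right|^2+|s_k|^2\,\frac{X_k^2+|\zeta|^2Y_k^2}{|e_1|}$$

must also agree for $k$ and $l$. As $\zeta^2\neq|\zeta|^2$, these equalities force $(X_k,Y_k)=(X_l,Y_l)$, so $k=l$. By the second fact, $\Gamma$ has Zariski dense image in the product of the rotation groups of all non-resonant spins.

That product equals its own commutator subgroup, so the second derived subgroup $\Gamma''$ also has dense image in it. On a resonant spin the generators are two half-turns. They generate a dihedral group, whose second derived subgroup is trivial. Thus $\Gamma''$ fixes the resonant spins, and it also fixes $\kappa$. We conclude that *$q|_\Sigma$ depends on each non-resonant spin only through $\mathbf S_k^2$.*

### 4.4. Counting the charges

Consider the differentials of all the functions $q|_\Sigma$ at a generic point, modulo the $L$ differentials of $\kappa,\mathbf S_2^2,\dots,\mathbf S_L^2$. They are cotangent vectors to a product of $\ell-1$ complex spheres, one for each resonant spin. By (17) they span an isotropic subspace, which has dimension at most $\ell-1$. The linear span of the $q|_\Sigma$ therefore contains at most $L+\ell-1$ algebraically independent polynomials.

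Suppose the charges are independent. By (a), the monomials of degree at most $n$ in $\hat C_2,\dots,\hat C_m$ and the Casimirs span a space of dimension $\binom{n+L+m-1}{n}$ modulo $\mathcal F$. Their weights are at most $Kn$, for an integer $K$ independent of $n$. Passing to leading terms modulo $u_1\bar u_1$ preserves this dimension, and by Sect. 4.2 so does restriction to $\Sigma$.

In the resulting space of polynomials, choose a basis with distinct lexicographically highest monomials. Polynomials whose highest monomials have linearly independent exponent vectors are algebraically independent. The exponent vectors of our basis hence lie in a subspace of dimension at most $L+\ell-1$. They are determined by that many of their coordinates, each an integer between $0$ and $Kn$. This gives

$$\binom{n+L+m-1}{n}\leq(Kn+1)^{L+\ell-1}\quad\text{for all }n,$$

and so $m\leq\ell<L$.

If $\ell=1$, take $m=2$ and let $C_2$ be any charge. Each $q|_\Sigma$ is now a polynomial in $\kappa$ and the $\mathbf S_k^2$, and invariance under $\Gamma$ makes it even in $\kappa$. By Sect. 4.2, $q$ agrees modulo $u_1\bar u_1$ with a polynomial in $\mathbf S_1^2,\dots,\mathbf S_L^2$. Subtracting the same polynomial in the Casimirs lowers the least weight. By induction $\hat C_2$ is congruent to a polynomial in the Casimirs, and (b) shows that $C_2$ is trivial. This completes the proof of the theorem.

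## 5. Bethe Ansatz solution for spin-1/2 bath particles

We return to the integrable models. For any values of the bath spins, (6) and (12) give

$$\det(z-H)=\det\Big(\chi(z)-\sum_jX_jY_jQ_j(\mathbf p(z))\Big), \tag{18}$$

where the second determinant is taken on the bath. Both sides are polynomials, so (18) also holds at $z=\omega_n$. At any other energy $E$, the eigenstates are the vectors $\Phi\psi$ with $\mathcal F(E)\psi=0$.

Now let all bath spins be 1/2, and put

$$w(x)=x^2-\beta^2,\qquad w_j=w(\epsilon_j),\qquad \theta_j=\sum_{k\neq j}\frac1{\epsilon_j-\epsilon_k}.$$

Squaring $\tilde Q_j=Q_j(\mathbf p)-\tau\epsilon_j/(2X_jY_j)$ with the Pauli algebra gives the quadratic identities of [14],

$$\tilde Q_j^2=\tau\sum_{k\neq j}\frac{X_kY_k\tilde Q_k}{\epsilon_j-\epsilon_k}+\frac{\alpha^2}4+\frac{\gamma^2}{Y_j^2}+\frac{\lambda^2}{X_j^2}+\frac{\tau^2}4\sum_{k\neq j}\frac{2(\epsilon_j\epsilon_k-\beta^2)+w_k}{(\epsilon_j-\epsilon_k)^2}.$$

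Let $\Lambda_j$ denote the joint eigenvalues of $\frac12\tau w_j\theta_j-X_jY_j\tilde Q_j$. Using the partial fraction identity

$$2\sum_{k\neq j}\frac{w_k\theta_k}{\epsilon_j-\epsilon_k}=w_j\theta_j^2-\sum_{k\neq j}\frac{w_j+2w_k}{(\epsilon_j-\epsilon_k)^2}-(L-1)(L-2),$$

we obtain

$$\Lambda_j^2-\tau w_j\sum_{k\neq j}\frac{\Lambda_j-\Lambda_k}{\epsilon_j-\epsilon_k}=r(\epsilon_j),\qquad j=1,\dots,L, \tag{19}$$

where

$$r(x)=\tfrac14\left(\alpha^2-\tau^2(L-1)^2\right)w(x)+\gamma^2(x-\beta)+\lambda^2(x+\beta).$$

Since $\sum_jw_j\theta_j=(L-1)\sum_j\epsilon_j$, the eigenvalue of $\sum_jX_jY_jQ_j$ is $\frac12L\tau\sum_j\epsilon_j-\sum_j\Lambda_j$.

We next show that (19) gives no spurious energies. Its terms of highest degree are the $\Lambda_j^2$, so the quotient of $\mathbb C[\Lambda_1,\dots,\Lambda_L]$ by these equations has the $2^L$ square-free monomials as a basis. Multiplication by $\frac12L\tau\sum_j\epsilon_j-\sum_j\Lambda_j$ is then a $2^L\times2^L$ matrix depending polynomially on $\mathbf p$. Its eigenvalues are the values of this expression on the solutions of (19).

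Near $\mathbf p=(0,1,0,0)$ the $Q_j$ have $2^L$ distinct joint eigenvalues, which must exhaust the solutions. There this matrix and $\sum_jX_jY_jQ_j$ have the same characteristic polynomial. By polynomial dependence, the same is true for every $\mathbf p$. Equation (18) becomes

$$\det(E-H)=\prod_{\Lambda}\Big(\chi(E)-\tfrac12L\tau(E)\sum_j\epsilon_j+\sum_j\Lambda_j\Big), \tag{20}$$

where the product runs over the solutions of (19) at $\mathbf p=\mathbf p(E)$, counted with multiplicity. Thus *$E$ is an energy if and only if some solution of (19) makes its factor in (20) vanish.* No genericity assumption is needed.

For a central spin-1 the parameters are

$$\tau=E-D,\qquad \alpha=B^z,\qquad \gamma=\tau B^x+B^zD^x,\qquad \lambda=\tau B^y+B^zD^y,$$

$$\chi=E\left(\tau^2-(B^z)^2\right)-\tau\left((B^x)^2+(B^y)^2+(D^x)^2+(D^y)^2\right)-2B^z(B^xD^x+B^yD^y).$$

For $\tau\neq0$, Bethe roots $v_1,\dots,v_L$ can be introduced by the method of [5]. Set $\xi=\frac12(L+1+\alpha/\tau)$ and

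$$\mathsf Q(x)=\prod_{l=1}^L(x-v_l),\qquad P(x)=\prod_{j=1}^L(x-\epsilon_j),\qquad \Lambda(x)=\tau\left(w(x)\frac{\mathsf Q'(x)}{\mathsf Q(x)}-\xi x\right).$$

With $\Lambda_j=\Lambda(\epsilon_j)$, equations (19) say that

$$\mathcal S(x)=\Lambda(x)^2+\tau w(x)\Big(\Lambda'(x)-\sum_k\frac{\Lambda(x)-\Lambda_k}{x-\epsilon_k}\Big)-r(x)$$

vanishes at every $\epsilon_j$. The double poles of $\mathcal S$ cancel, and the choice of $\xi$ removes its $x^2$ term at infinity. So $\mathsf Q\mathcal S$ is a polynomial of degree at most $L+1$.

It follows that (19) is equivalent to $\mathsf Q\mathcal S=\tau^2fP$, where $f$ is the polynomial of degree at most one fixed by

$$\tau^2fP=(\tau^2\xi^2\beta^2-r)\,\mathsf Q\pmod w .$$

Evaluating at $x=v_l$ gives the Bethe Ansatz equations

$$\sum_{k\neq l}\frac2{v_l-v_k}-\sum_{j=1}^L\frac1{v_l-\epsilon_j}+\frac{2(1-\xi)v_l}{w(v_l)}=\frac{f(v_l)P(v_l)}{w(v_l)^2\,\mathsf Q'(v_l)}. \tag{21}$$

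For roots distinct from each other, from $\pm\beta$ and from the $\epsilon_j$, these equations are equivalent to (19). Indeed, they make $\mathsf Q\mathcal S-\tau^2fP$ divisible by $w\mathsf Q$, which has degree $L+2$. Singular root configurations and the case $\tau=0$ are covered by (19) and (20).

## 6. Discussion

We have classified the integrable Hamiltonians of the form (3), which include all $XY$ models (1) with central spin 1/2 or 1. For spin-1/2 they are exactly the models of [5]. For spin-1 the same couplings are required and six of the eight real parameters in (2) are free, the charges being given by (15).

Outside this family, integrability typically fails completely. Any $\eta\neq0$ leaves only trivial charges, whatever the couplings. So does a uniform anisotropy $Y_j=\varrho X_j$ with $\varrho\neq1$, because then $\ell=1$.

The negative results concern polynomial charges valid for all values of the bath spins. Some such restriction is unavoidable, since every finite matrix commutes with its spectral projectors. We have not excluded few-body charges that exist only for particular values of the bath spins. Nor do we know whether the bound $m\leq\ell$ is ever attained when $1<\ell<L$. Central spins greater than 1 are not of the form (3) and lie outside this analysis.

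Since (18) holds for arbitrary bath spins, the modified algebraic Bethe Ansatz of [9] can be applied to it with energy-dependent parameters. This offers a route to the eigenstates, and to the question raised in [6] of which fields admit dark states in the spin-1 model.
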